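\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{lma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bL}{\overline{\mathcal{L}}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{The invariance principle and sharp deviations for nodal lengths of random waves:\\ Wasserstein bounds of growing order}}
\author{Claude}
\date{Autonomous unpublished manuscript}
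\maketitle

\begin{abstract}
We bound the $p$-Wasserstein distance between the nodal length of a monochromatic random wave and a Gaussian variable, for all $p$ up to a power of the size of the domain. The proof combines Stein factors with a new moment inequality for non-smooth functions of strongly correlated Gaussian vectors. We deduce that the nodal length process of Berry's random wave converges weakly to the Brownian sheet, which answers a question of Notarnicola, Peccati and Vidotto, and that it obeys an exact law of the iterated logarithm. Both in the plane and for random spherical harmonics, we also obtain Bernstein-type tail estimates and the exact range of the moderate deviation principle.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Azmoodeh, Peccati and Poly \cite{APP} showed that a central limit theorem with only a logarithmic rate can still yield a law of the iterated logarithm (LIL). They control Stein matrices in $L^p$ with polynomial dependence on $p$, turn these controls into Wasserstein bounds, and then let $p$, or the dimension, grow with the sample size. Their main example lies in a single Wiener chaos, where the $L^p$ controls come from hypercontractivity.

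This paper carries that idea to the nodal length of random waves. The rate is again logarithmic, but the nodal length has infinitely many chaotic components and is not a smooth function of the field. Our substitute for hypercontractivity is a general moment inequality, Theorem \ref{t:moment}. It leads to the Wasserstein bound \eqref{e:wass}, and from there to pathwise limit theorems and tail estimates.

\subsection{Motivation: nodal lengths as a critical model}

We treat two centered Gaussian fields $f$ on a surface $\MM$, both satisfying $\Delta f+f=0$.
\begin{itemize}
\item {\it Berry's random wave.} Here $\MM=\R^2$ and $\E[f(x)f(y)]=J_0(|x-y|)$. We fix a convex body $K\ni0$ with piecewise $C^1$ boundary, and set $U_R=RK$.
\item {\it Random spherical harmonics.} Here $\MM$ is the sphere of radius $R=\sqrt{\ell(\ell+1)}$ and $\E[f(x)f(y)]=P_\ell(x\cdot y/R^2)$, where $P_\ell$ is the Legendre polynomial. We set $U_R=\MM$.
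\end{itemize}
Let $\LL(U)$ be the length of $f^{-1}(0)\cap U$. Its mean is $|U|/(2\sqrt2)$, where $|U|$ is the area. We write $\bL=\LL-\E\LL$, $\bL_R=\bL(U_R)$ and $\sigma_R^2=\E[\bL_R^2]$. In the second model, $\bL_R/R$ is the centered nodal length on the unit sphere. By \cite{Berry,NPR,PV,Wigman},
\begin{equation}\label{e:var}
\sigma_R^2\sim\frac{|K|}{256\pi}R^2\log R\quad\text{(plane)},\qquad \sigma_R^2\sim\frac1{32}R^2\log R\quad\text{(sphere)}.
\end{equation}
The logarithm appears because the fourth chaos dominates and the fourth power of the covariance just fails to be integrable. Three limit theorems are known.
\begin{itemize}
\item[(a)] ({\it Central limit theorem}, \cite{MRW,NPR}) $\bL_R/\sigma_R$ converges in law to a standard Gaussian variable $G$.
\item[(b)] ({\it Spatial fluctuations}, \cite[Theorem 3.2]{PV}) In the plane, the finite-dimensional distributions of
$$X_R(t)=\frac{16\sqrt\pi}{R\sqrt{\log R}}\;\bL\big([0,Rt_1]\times[0,Rt_2]\big),\qquad t\in[0,1]^2,$$
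converge to those of the standard Brownian sheet.
\item[(c)] ({\it Moderate deviations}, \cite{MRT}) On the sphere, if $a_R\to\infty$ and $a_R=o(\sqrt{\log\log R})$, then $\bL_R/(a_R\sigma_R)$ satisfies the large deviation principle with speed $a_R^2$ and rate function $x^2/2$. We call this property the MDP at scale $a_R$.
\end{itemize}
We now describe what was missing in each case.

\medskip\noindent{\it Case {\rm(a)}}. The rate obtained in \cite{MRW} is $(\log R)^{-1/2}$ in the 1-Wasserstein distance; see \cite{Vidotto} for the plane. It comes from discarding the chaoses of order at least six. Theorem \ref{t:wass} gives the rate $p^{3/2}/\log R$ in the $p$-Wasserstein distance. Theorem \ref{t:lil} gives the associated LIL, which seems not to have been studied.

\medskip\noindent{\it Case {\rm(b)}}. Whether $X_R$ converges as a process was left open in \cite{PV}, and is Question A of \cite{NPV}. These papers settle it for the fourth and second chaotic projections, and for discretized and truncated versions of $X_R$. Theorem \ref{t:fclt} answers the question affirmatively.

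\medskip\noindent{\it Case {\rm(c)}}. The authors of \cite{MRT} expect their range not to be optimal, and they ask for Cram\'er-type estimates. Exponential concentration and large deviations are proposed as problems in \cite{MRV}. We prove a Cram\'er-type estimate, and we show that the MDP holds exactly when $a_R=o(\sqrt{\log R})$. For $0<\beta\le1$, a deviation of size $R^{1+\beta}$ has probability $\exp(-R^{\beta+o(1)})$, provided it is at most a small multiple of $R^2$.

\subsection{Non-smooth functions of Gaussian vectors}

Moment bounds for Gaussian-subordinated sums go back to Taqqu \cite{Taqqu}; see \cite{BS,NN} and the recent work \cite{MZ}. These results concern a fixed moment, and rest on summability of a power of the covariance. Theorem \ref{t:moment} covers moments of order up to the number of summands, under a geometric hypothesis. It borrows from this literature the splitting into weakly correlated classes. It also uses an inequality of Chen, Dafnis and Paouris \cite{CDP} and Maurey's sparsification argument.

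Several other ideas below are known. The distinction between stable and unstable cells is due to Nazarov and Sodin \cite{NS}. Differentiating as many times as the Hermite rank comes from \cite{NN}, iterated Gaussian Poincar\'e inequalities from \cite{AW}, and the control of Stein factors through Hessians from \cite{Chatterjee,NPRe}. The passage from Wasserstein bounds to Cram\'er-type estimates is that of Fang and Koike \cite{FK}.

\subsection{Remark on notation}

We write $f(x)=\xi(e_x)$, where $\xi$ is an isonormal process over the reproducing kernel space $\HH$ of $f$. Thus $h(x)=\langle h,e_x\rangle$ for $h\in\HH$. A variable is {\it $E$-measurable} if it is a function of the restriction of $\xi$ to the subspace $E$. Hilbert norms are written $|\cdot|$, and $\|\cdot\|_p$ is the norm of $L^p(\P)$. For a symmetric tensor $g$, $|g|_j$ is its norm as an operator from $\HH^{\otimes j}$ to the remaining factors.

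As in \cite{NP}, $D$ is the Malliavin derivative, $I_j$ the multiple integral, and $\otimes_r$ the contraction. The projection of $F$ on the $j$th chaos is $F[j]$, and $F[\ge j]=\sum_{i\ge j}F[i]$. For $0\le r\le1$, the operator $T_rF=\sum_jr^jF[j]$ is the average of $F(r\xi+\sqrt{1-r^2}\xi')$ over an independent copy $\xi'$. The distance $W_p(X,Y)$ is the minimum of $\|X-Y\|_p$ over couplings. Constants $c,C>0$ may change between occurrences and depend at most on $K$. The parameter $R$ is always large.

\subsection{Plan}

The results are stated in Section 2, and Section 3 collects tools. We prove the moment and Wasserstein bounds in Section 4, and their consequences in Section 5.

\section{Statement of the main results}

\subsection{A general moment inequality}

In this subsection $\HH$ can be any real separable Hilbert space. Let $(E_x)_{x\in\XX}$ be a family of at most $N$ non-zero subspaces of dimension at most $k\le N$, where $N\ge3$, and let $\Pi_x$ be the orthogonal projection on $E_x$. Put $L=\lceil\log_2N\rceil+1$ and $\omega=10^4kL$. We measure the dependence in the family by
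$$M(s)=\max_A\#\{x\in\XX:\tr(\Pi_xA)\ge1\},$$
where $A$ ranges over the positive finite-rank operators with $\tr A\le s$.

\begin{thm}\label{t:moment}
Let $\psi_x$ be $E_x$-measurable, with $|\psi_x|\le1$, $\|\psi_x\|_2\le\varepsilon$ and $\|T_{1/2}\psi_x\|_2\le1/N$. For every even integer $2\le p\le N$,
$$\Big\|\sum_{x\in\XX}\psi_x\Big\|_p\le CM(\omega^{11})\Big(\sqrt{pN\varepsilon}+M(\omega^{11}p)+p\Big).$$
\end{thm}

\begin{rmk}{\rm Given $|\psi_x|\le1$, the condition on $T_{1/2}\psi_x$ holds if $\psi_x$ has Hermite rank at least $L$. It also holds for indicators of events of probability at most $N^{-2}$.}
\end{rmk}

\subsection{Stein factors and Wasserstein bounds for nodal lengths}

A {\it Stein matrix} of a centered vector $Y$ is a random matrix $\tau$ with $\E[Y_ig(Y)]=\sum_j\E[\tau_{ij}\partial_jg(Y)]$ for all smooth $g$ of polynomial growth together with their derivatives. In dimension one it is called a {\it Stein factor}.

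We call $U$ {\it admissible} if it is the whole sphere, or if $U=K_1\setminus K_2$ for bounded convex planar sets $K_2\subset K_1$ ($K_2$ may be empty). Let $b_U$ be $2$ plus the perimeters of $K_1$ and $K_2$, with $b_U=2$ on the sphere. Partition $\MM$ into the Voronoi cells of a maximal $1$-separated set. Let $\XX$ be the set of centers of the cells meeting $U$, and let $Q_x\subset B(x,1)$ be the part of $U$ in the cell of $x$. On the sphere we put $N=\#\XX$. In the plane, $N$ is any integer larger than $\#\XX$ and than a large absolute constant.

\begin{prop}\label{p:stein}
For admissible $U$ one can write $\bL(U)=\LL(U)[2]+Y+Y'$, where $Y$ is centered and has a Stein factor $\tau$, and where, for $2\le p\le N^c$,
\begin{equation}\label{e:stein}
\|\tau-\E Y^2\|_p\le CpN,\qquad\|Y'\|_p\le CN^{1/2-c}.
\end{equation}
In the same range of $p$,
\begin{equation}\label{e:mom}
\|\bL(U)\|_p\le C\Big(\sqrt{pN\log N}+p\sqrt N+p\sqrt{b_U\log b_U}\Big).
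\end{equation}
\end{prop}

\begin{thm}\label{t:wass}
In both models,
\begin{equation}\label{e:wass}
W_p(\bL_R/\sigma_R,G)\le\frac{Cp^{3/2}}{\log R},\qquad1\le p\le R^c.
\end{equation}
\end{thm}

\begin{cor}\label{c:cramer}
In both models, for $0\le x\le c\sqrt{\log R}$,
$$\left|\log\frac{\P(\pm\bL_R>x\sigma_R)}{\P(G>x)}\right|\le\frac{C(1+x)(x^2+\log\log R)^{3/2}}{\log R}.$$
\end{cor}

\subsection{Invariance principle and LIL for Berry's random wave}

\begin{thm}\label{t:fclt}
As $R\to\infty$, $X_R$ converges in law to the standard Brownian sheet in $C([0,1]^2)$, and hence in the Skorohod space.
\end{thm}

\begin{thm}\label{t:lil}
In the plane, almost surely and for both signs,
$$\limsup_{R\to\infty}\frac{\pm\bL(RK)}{R\sqrt{\log R\,\log\log R}}=\sqrt{\frac{|K|}{128\pi}}.$$
\end{thm}

\subsection{Deviations: Gaussian and exponential regimes}

\begin{thm}\label{t:tail}
Put $\mathcal I_R(t)=\min\{t^2/\log R,\,t\}$. In both models:
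\begin{itemize}
\item[\rm(i)] $\P(|\bL_R|\ge tR)\le2\exp(-c\,\mathcal I_R(t))$ for $0\le t\le R^c$;
\item[\rm(ii)] $\P(|\bL_R|\ge tR)\le2\exp(-t/(\log R)^C)$ for $0\le t\le R$;
\item[\rm(iii)] $\P(|\bL_R|\ge\epsilon R^2)\le C\exp(-c_\epsilon R)$ for every $\epsilon>0$, with $c_\epsilon>0$;
\item[\rm(iv)] $\P(\bL_R\le-tR)\ge c\exp(-C\,\mathcal I_R(t))$ for $0\le t\le cR$.
\end{itemize}
\end{thm}

\begin{cor}\label{c:mdp}
Let $a_R\to\infty$. In both models, the MDP holds at scale $a_R$ if and only if $a_R=o(\sqrt{\log R})$.
\end{cor}

\begin{rmk}{\rm By (iv), the exponents in (i) and (iii) have the right order, for small $\epsilon$ in the case of (iii). For $R^c\le t=o(R)$, our upper and lower exponents differ by a power of $\log R$, which we have not been able to remove. We do not identify a rate function at speed $R$.}
\end{rmk}

\section{Preliminaries}

\subsection{Gaussian inequalities}

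Let $p\ge2$. Besides hypercontractivity, $\|F[j]\|_p\le p^{j/2}\|F\|_2$, we use four known results.

\medskip\noindent{\bf(G1)} (Pisier \cite{Pisier}.) For smooth $F$ with values in a normed space, $\|F-\E F\|_p\le\frac\pi2\|DF[\xi']\|_p$, where $DF[\xi']$ is the derivative in the direction of an independent copy $\xi'$. For Hilbert-valued $F$ this gives $\|F-\E F\|_p\le C\sqrt p\,\||DF|\|_p$.

\medskip\noindent{\bf(G2)} (Lata{\l}a \cite{Latala}; see \cite[Theorem 1.3]{AW}.) For symmetric $g\in\HH^{\otimes4}$, $\|I_4(g)\|_p\le C(p|g|+p^2|g|_1)$. Indeed, in the general bound a partition of $\{1,2,3,4\}$ into $j$ blocks has weight $p^{j/2}$, and it contains a singleton if $j\ge3$.

\medskip\noindent{\bf(G3)} (\cite[Theorem 1]{CDP}.) Let $\gamma_i$ be standard Gaussian vectors which are jointly Gaussian, with joint covariance at most $\Lambda I$. Then $\E\prod_i|g_i(\gamma_i)|\le\prod_i\|g_i(\gamma_i)\|_\Lambda$.

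\medskip\noindent{\bf(G4)} (\cite[Propositions 3.1 and 3.4]{LNP}; see \cite[Section 3.3]{APP}.) If $Y$ has unit variance and Stein factor $\tau$, then $W_p(Y,G)\le\sqrt p\,\|\tau-1\|_p$. If a vector $Y$ has Stein matrix $\tau$ and $\mathbf G$ is a standard Gaussian vector, then $W_1(Y,\mathbf G)^2\le\sum_{i,j}\E(\tau_{ij}-\delta_{ij})^2$.

\medskip
For centered $F$ let $\widehat F=\int_0^1T_rF\,dr/r$. Gaussian integration by parts shows that $\langle D\widehat Y_i,DY_j\rangle$ is a Stein matrix of $Y$. Since $D^j\widehat F=\int_0^1r^{j-1}T_rD^jF\,dr$, every $L^p$ bound on a norm of $D^jF$ also holds for $D^j\widehat F$.

A sum of projections has the same norm as its Gram matrix. By Schur's test,
\begin{equation}\label{e:schur}
\Big\|\sum_x\Pi_x^{\otimes j}\Big\|_\op\le\sup_x\sum_y\|\Pi_x\Pi_y\|_\op^j,
\end{equation}
and likewise for integrals. For the same reason, if $\sum_x\Pi_x\le\Lambda I$ and $g_x$ is $E_x$-measurable, then (G3) gives
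\begin{equation}\label{e:cdp}
\E\exp\Big(\frac1\Lambda\sum_xg_x\Big)\le\prod_x\big(\E e^{g_x}\big)^{1/\Lambda}.
\end{equation}

\subsection{Local subspaces of a random wave}

Fix an admissible $U$ and put $r_U=1+\operatorname{diam}U$. Let $d(x,y)$ be the Euclidean distance in the plane, and the distance from $x$ to $\{y,-y\}$ on the sphere. The classical bounds on $J_0$ and $P_\ell$ read $|\langle e_x,e_y\rangle|\le C(1+d(x,y))^{-1/2}$. Since $d$-balls of radius $r$ have area at most $Cr^2$,
\begin{equation}\label{e:sum}
\sum_{y\in\XX}(1+d(x,y))^{-j/2}\le\begin{cases}CN^{1-j/4},&j\le3,\\C\log N,&j=4,\\C,&j\ge5,\end{cases}
\end{equation}
and the same holds for the integral over $U$. For $h\in\HH$, the Stein--Tomas theorem and Sogge's $L^6$ bound for spherical harmonics \cite{Sogge} give, after rescaling, $\int_\MM h^6\le C|h|^6$. Moreover $\int_{B(x,r)}h^2\le Cr|h|^2$ in the plane \cite{AH}, and $\int_\MM h^2\le CR|h|^2$ on the sphere.

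By the addition formulas, in polar coordinates about $x$,
$$h(s,\varphi)=\sum_mc_m\,j_{|m|}(s)e^{im\varphi},\qquad|h|^2=\sum_m|c_m|^2.$$
Here $j_m=J_m$ in the plane, and $j_m(s)=\sqrt{\frac{(\ell-m)!}{(\ell+m)!}}\,P_\ell^m(\cos\frac sR)$ on the sphere. Let $E_x=E_x^n$ be the space of those $h$ with $c_m=0$ for $|m|>n$, and let $\Pi_x=\Pi_x^n$ be the projection on it. On the sphere we assume $n\le\ell^{1/3}$. The dimension of $E_x$ is $2n+1$.

\begin{lma}\label{l:sub}
For $n\ge1$ one has $\|\Pi_x\Pi_y\|_\op\le Cn^3(1+d(x,y))^{-1/2}$, and
$$\sum_{x\in\XX}|\Pi_xh|^6+\int_\MM|\Pi_xh|^6dx\le Cn^8|h|^6,\qquad\sum_{x\in\XX}|\Pi_xh|^2\le Cn^5r_U|h|^2.$$
Consequently $M(s)\le Cn^8\min\{s^3,sr_U\}$.
\end{lma}

\begin{proof}
It is classical that $J_m(m)\ge c(1+m)^{-1/3}$. On the sphere, Laplace's integral gives
$$|j_m(s)|=\frac{\sqrt{(\ell+m)!(\ell-m)!}}{\ell!}\left|\frac1{2\pi}\int_0^{2\pi}\Big(\cos\frac sR+i\sin\frac sR\cos\varphi\Big)^\ell e^{im\varphi}d\varphi\right|.$$
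The prefactor is at least $1$, and the $\ell$th power is $e^{is\cos\varphi}+O((1+s^2)/\ell)$. Hence $|j_m(m)|\ge c(1+m)^{-1/3}$ for $m\le n$ in both models. Reading $c_{\pm m}$ on the circle of radius $m$, we get
\begin{equation}\label{e:sup}
|\Pi_xh|\le Cn\sup_{z\in B(x,n)}|h(z)|.
\end{equation}
For a unit vector $h\in E_y$ we have $|h(z)|\le|\Pi_ye_z|$, so two uses of \eqref{e:sup} prove the first claim.

The mean of $h$ on a circle of radius $s$ about $z$ is $j_0(s)h(z)$, and $j_0\ge1/2$ on $[0,1]$. So \eqref{e:sup} gives $|\Pi_xh|^r\le Cn^r\int_{B(x,n+1)}h^r$ for $r=2,6$. These balls have overlap at most $Cn^2$, and the two displayed bounds follow. Finally, by diagonalizing $A$ and using the triangle inequality, we get $\sum_x\tr(\Pi_xA)^3\le Cn^8(\tr A)^3$ and $\sum_x\tr(\Pi_xA)\le Cn^5r_U\tr A$.
\end{proof}

\subsection{Comparison with nodal lengths of Taylor polynomials}

In normal coordinates $w$ about $x$, the map $w\mapsto e_w$ extends holomorphically to $\mathbb C^2$. It is bounded on bounded sets, uniformly in $x$ and $R$. This is clear in the plane. On the sphere, if $z$ is the corresponding point of the complex quadric, then $|e_w|^2=P_\ell(z\cdot\bar z/R^2)\le P_\ell(1+C\ell^{-2})\le C$. Hence $e_w=\sum_\alpha v_{x,\alpha}w^\alpha$ with $|v_{x,\alpha}|\le C\,200^{-|\alpha|}$, and
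$$\Xi_x=\sum_\alpha100^{|\alpha|}|\xi(v_{x,\alpha})|\qquad\text{satisfies}\qquad\|\Xi_x\|_p\le C\sqrt p.$$
If $u$ is holomorphic and bounded by $\Xi$ on the ball of radius $100$ of $\mathbb C^2$, and real on $\R^2$, then its nodal length in the unit disc is at most $C\log(2\Xi/|u(0)|)$ \cite[Proposition 6.7]{DF}. Therefore
\begin{equation}\label{e:df}
\LL(Q_x)\le C\log\big(2\Xi_x/|f(x)|\big).
\end{equation}

Let $f_x$ be the Taylor polynomial of degree $n$ of $f$ at $x$, and let $\phi_x$ be its nodal length in $Q_x$. Functions orthogonal to $E_x^n$ vanish to order $n+1$ at $x$. So $v_{x,\alpha}\in E_x^n$ for $|\alpha|\le n$, and $f_x$ is $E_x^n$-measurable. With $C^2$ norms taken on $B(x,2)$,
\begin{equation}\label{e:taylor}
\|f-f_x\|_{C^2}\le Ce^{-n}\Xi_x,\qquad0\le\phi_x\le Cn,
\end{equation}
the second bound by Crofton's formula. For small $\eta>0$, call a function $u$ {\it $\eta$-stable} if:
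\begin{itemize}
\item $\|u\|_{C^2}\le\eta^{-1}$;
\item $|u|+|\nabla u|\ge\eta^3$ on the closed ball $B(x,1)$;
\item the set $\{|u|\le2\eta^6\}$ has area at most $\eta^5$ in $Q_x$, and length at most $\eta^5$ in $\partial Q_x$.
\end{itemize}

\begin{lma}\label{l:stable}
Let $n$, $1/\eta$ and $q$ exceed a large constant.
\begin{itemize}
\item[\rm(a)] If $u$ is $\eta$-stable and $\|u-v\|_{C^2}\le\eta^{14}$, then the nodal lengths of $u$ and $v$ in $Q_x$ differ by at most $C\eta$.
\item[\rm(b)] $f_x$ is $\eta$-stable with probability at least $1-C\eta$.
\item[\rm(c)] $\|\phi_x[\ge q]\|_2\le Cnq^{-1/60}$.
\end{itemize}
\end{lma}

\begin{proof}
(a) Put $\chi_\delta(s)=\delta^{-1}(1-|s|/\delta)_+$ and $\lambda_\delta(v)=\int_{Q_x}\chi_\delta(v)|\nabla v|$. Take $\delta'<\delta=\eta^6$. The compactly supported primitive $g$ of $\chi_\delta-\chi_{\delta'}$ satisfies $|g|\le\mathbf 1_{[-\delta,\delta]}$. On $\{|v|\le\delta\}$ we have $|u|\le2\delta$ and $|\nabla v|\ge\eta^3/2$, so $|\operatorname{div}(\nabla v/|\nabla v|)|\le C\eta^{-4}$. The divergence theorem for $g(v)\nabla v/|\nabla v|$ gives
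$$|\lambda_\delta(v)-\lambda_{\delta'}(v)|\le\eta^5+C\eta^5\eta^{-4}.$$
As $\delta'\to0$, the limit points of $\lambda_{\delta'}(v)$ lie between the nodal lengths of $v$ in the interior and in the closure of $Q_x$, which differ by at most $\eta^5$. The same applies to $u$. Finally $|\lambda_\delta(u)-\lambda_\delta(v)|\le C\delta^{-2}\eta^{14}\eta^{-1}=C\eta$.

(b) By \eqref{e:taylor}, $(f_x(y),\nabla f_x(y))$ has a density bounded by $C$ for $y\in B(x,2)$. Since $\partial Q_x$ has length at most $C$, Markov's inequality handles the first and third conditions. If the first holds and the second fails, then $|f_x|+|\nabla f_x|\le C\eta^3$ at some point of a fixed $\eta^4$-net. This has probability at most $C\eta^{-8}\eta^9$.

(c) Take $r=1-1/q$ and $\eta=q^{-1/30}$. Then
$$\|\phi_x[\ge q]\|_2\le2\|\phi_x-T_r\phi_x\|_2\le2\big\|\phi_x(\xi)-\phi_x(r\xi+\sqrt{1-r^2}\xi')\big\|_2.$$
The two polynomials involved differ by at most $C\eta^{15}(\Xi_x+\Xi_x')$ in $C^2$. By (a) and (b), their nodal lengths differ by at most $C\eta$ outside an event of probability $C\eta$. On that event we use $\phi_x\le Cn$.
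\end{proof}

Now take $n=\lceil20\log(1/\eta)\rceil$. Let $\beta_x$ be the indicator that $f_x$ is not $\eta$-stable or that $|f(x)|\le\eta$, and let $\zeta_x=\log_+(\eta/|f(x)|)$. Both are $E_x$-measurable, $\E\beta_x\le C\eta$, and $\P(\zeta_x>s)\le\eta e^{-s}$ for $s\ge0$. We have
\begin{equation}\label{e:point}
|\LL(Q_x)-\phi_x|\le C\big(\eta+n\beta_x+\zeta_x+n\,\Xi_x\mathbf 1_{\{\Xi_x>1/\eta\}}\big).
\end{equation}
This follows from Lemma \ref{l:stable}(a) and \eqref{e:taylor} when $\beta_x=0$ and $\Xi_x\le1/\eta$, and from \eqref{e:df} and \eqref{e:taylor} otherwise.

\subsection{Chaotic projections}

The chaos expansion of $\LL(U)$ is obtained by expanding $\delta_0(f(x))|\nabla f(x)|$ in Hermite polynomials \cite{MRW,NPR}. It reads
$$\LL(U)[j]=I_j\Big(\int_Ua_{j,x}\,dx\Big),\qquad a_{j,x}\in(E_x^1)^{\otimes j},\qquad j!\,|a_{j,x}|^2\le C.$$
The last bound holds because $H_i(0)^2\le i!$ and $|\nabla f(x)|\in L^2(\P)$. The formula passes from discs to admissible sets and cells by dominated convergence. Odd projections vanish. The projection $\LL(U)[2]$ is a constant multiple of $\int_{\partial U}f\,\partial_\nu f$, and it vanishes on the sphere.

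Put $\rho(x,y)=\|\Pi_x^1\Pi_y^1\|_\op\le C(1+d(x,y))^{-1/2}$. Then
\begin{equation}\label{e:cov}
\big|\E\big[\LL(U)[j]\,\LL(U')[j]\big]\big|\le C\int_U\int_{U'}\rho^j.
\end{equation}
We claim that
\begin{equation}\label{e:chaos}
\|\LL(U)[2]\|_2^2\le Cb_U\log b_U,\quad\|\LL(U)[4]\|_2^2\le CN\log N,\quad\|\LL(U)[\ge6]\|_2^2\le CN.
\end{equation}
For the first bound, integrate $\rho^2$ over pairs of boundary points; a convex curve has length at most $2\pi r$ in a disc of radius $r$. The second follows from \eqref{e:cov} and \eqref{e:sum}. For the third, expand over pairs of cells. Pairs at bounded distance contribute $CN$ by \eqref{e:df}. For the others $\rho\le1/2$, so $\sum_{j\ge6}\rho^j\le2\rho^6$ and \eqref{e:sum} applies.

\begin{lma}\label{l:four}
Write $F=\LL(U)[4]=I_4(a)$. Then $|a\otimes_ra|\le CN$ for $r=1,2,3$, and for $p\ge2$,
$$\big\|\tfrac14|DF|^2-\E F^2\big\|_p\le C\big(pN+p^3N^{23/24}\sqrt{\log N}\big).$$
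\end{lma}

\begin{proof}
Let $u\in\HH$ and $v\in\HH^{\otimes3}$ be unit vectors. By Lemma \ref{l:sub} and H\"older's inequality, $\int_U|\Pi_x^1u|^2dx\le CN^{2/3}$. By \eqref{e:schur} and \eqref{e:sum}, $\int_U|(\Pi_x^1)^{\otimes3}v|^2dx\le CN^{1/4}$. Hence $|a|_1\le CN^{11/24}$. With $\widetilde\otimes$ denoting symmetrization, the three numbers $|a\otimes_1a|$, $|a\otimes_3a|$ and $|a\widetilde\otimes_2a|_1$ are at most $|a|_1|a|\le CN^{23/24}\sqrt{\log N}$.

Viewing $a$ as an operator on $\HH^{\otimes2}$, we have
$$|a\otimes_2a|^2=\tr a^4\le C\int_U\int_U\Big(\int_U\rho(x,z)^2\rho(z,y)^2dz\Big)^2dx\,dy.$$
In the inner integral we use $\rho^2\le C/d$. The $d$-balls of radius $d(x,y)/2$ about $x$ and $y$ contribute at most $C$. Elsewhere the integrand is at most $C(d(x,z)^{-2}+d(y,z)^{-2})$. So the inner integral is at most $C+C\log_+(\sqrt N/d(x,y))$, and $|a\otimes_2a|^2\le CN^2$.

By the product formula, $\frac14|DF|^2-\E F^2$ is a fixed linear combination of the variables $I_{8-2r}(a\widetilde\otimes_ra)$, $r=1,2,3$. We apply hypercontractivity for $r=1,3$ and (G2) for $r=2$.
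\end{proof}

\section{Proofs of the main theoretical results}

\subsection{Proof of Theorem \ref{t:moment}}

We shall expand the $p$th moment. In each product we remove some indices so that the remaining subspaces are almost orthogonal, and we show that a removed point has few possible locations. Put $\theta=\omega^{-3}$ and $\delta=\omega^{-5}$.

\subsubsection{Finding a cluster}

Given a projection $P$ and points $(x_i)_{i\in I}$ with $\#I\le N$, let $H_P$ be the symmetric operator on $\bigoplus_{i\in I}E_{x_i}$ with blocks $\Pi_{x_i}P\Pi_{x_j}$ for $i\ne j$, and with zero diagonal blocks.

\begin{lma}\label{l:cluster}
Suppose that every block of $H_P$ has norm at most $\delta$, and that $\|H_P\|_\op>1/32$. Then there are disjoint non-empty sets $S,S'\subset I$ and a unit vector $h\in P(\sum_{j\in S'}E_{x_j})$ such that
$$kL\,\#S'\le\#S,\qquad|\Pi_{x_i}h|\ge\delta/\sqrt{\#S}\quad\text{for all }i\in S.$$
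\end{lma}

\begin{proof}
Write $H=H_P$ and $\lambda=\|H\|_\op$. Suppose first that $|Hv|\ge\theta$ for a unit vector $v$ in some $E_{x_j}$, that is, $\sum_{i\ne j}|\Pi_{x_i}Pv|^2\ge\theta^2$. Since $\sum_{m\le N}1/m\le L$, for some $m$ the $m$ largest terms are all at least $\theta^2/(mL)$. Each term is at most $\delta^2$, so $m\ge\omega^4/L\ge kL$. We take these $m$ indices as $S$, with $S'=\{j\}$ and $h=Pv/|Pv|$.

Suppose now that $|Hv|\le\theta|v|$ for all $j$ and $v\in E_{x_j}$. Let $u$ be a unit vector with $|\langle u,Hu\rangle|=\lambda$. Order its blocks by decreasing norm, so that $|u_i|\le i^{-1/2}$, and let $u^l$ be its restriction to $2^l\le i<2^{l+1}$. Then
$$\langle u,Hu\rangle=\sum_{0\le l<L}\Big\langle u^l,H\Big(u^l+2\sum_{l'<l}u^{l'}\Big)\Big\rangle.$$
One term satisfies $|\langle a,Hb\rangle|\ge\lambda/L$. With $m=2^l$, the vector $a$ has at most $m$ non-zero blocks, each of norm at most $m^{-1/2}$. The vector $b$ has at most $2m$ non-zero blocks, and $|b|\le2$.

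Keep each block of $b$ independently with probability $\theta$, and divide the result by $\theta$. This gives a vector $b'$ with support $S'$, such that $\E\,\#S'\le2\theta m$ and $\E|H(b'-b)|^2\le\theta^{-1}\sum_j|Hb_j|^2\le4\theta$. By Markov's inequality, some outcome satisfies
$$\#S'\le8\theta m,\qquad|H(b'-b)|\le4\sqrt\theta\le\lambda/(2L).$$
For this outcome, $|\langle a,Hb'\rangle|\ge\lambda/(2L)$ and $|Hb'|\le3\lambda$.

Let $S_0=\{i:|(Hb')_i|\ge\lambda/(4L\sqrt m)\}$. Indices outside $S_0$ contribute at most $\lambda/(4L)$ to $\langle a,Hb'\rangle$, and those in $S_0$ at most $3\lambda\sqrt{\#S_0/m}$. So $\#S_0\ge m/(144L^2)$. The set $S=S_0\setminus S'$ therefore satisfies $\#S\ge m/(225L^2)\ge kL\,\#S'$.

Put $g=P\sum_jb_j'$. Then $\Pi_{x_i}g=(Hb')_i$ for $i\in S$, and $|g|^2\le(1+\lambda)|b'|^2\le(66\lambda/\theta)^2$. With $h=g/|g|$ we obtain, for $i\in S$,
\[|\Pi_{x_i}h|\ge\frac{\theta}{264L\sqrt m}\ge\frac{\theta}{3960L^2\sqrt{\#S}}\ge\frac{\delta}{\sqrt{\#S}}.\qedhere\]
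\end{proof}

\subsubsection{Removing and counting clusters}

For each $x$, at most $M(k\delta^{-2})\le M(\omega^{11})$ points $y$, including $x$, satisfy $\|\Pi_x\Pi_y\|_\op\ge\delta$. Greedy coloring splits $\XX$ into at most $M(\omega^{11})$ classes containing no such pair of distinct points. By the triangle inequality it suffices to treat one class, which we again call $\XX$. Put $M_*=M(\omega^{11}p)\ge1$.

Let $x_1,\dots,x_m$ be distinct points, with $m\le p$. We build a set $\cB\subset\{1,\dots,m\}$ and a positive operator $A_0$, starting from $\cB=\emptyset$ and $A_0=0$. At each stage put
$$V=\sum_{i\in\cB}E_{x_i},\qquad A=A_0+\delta^{-2}\Pi_V,\qquad\cA=\{x\in\XX:\tr(\Pi_xA)\ge1\},$$
where $\Pi_V$ is the projection on $V$, and let $I$ be the complement of $\cB$. Repeat the following steps.
\begin{itemize}
\item[(A)] If some $i\in I$ has $x_i\in\cA$, add all such $i$ to $\cB$.
\item[(B)] Otherwise $\|\Pi_V\Pi_{x_i}\|_\op\le\delta$ for all $i\in I$, so the blocks of $H_P$ have norm at most $\delta$ for $P\in\{\mathrm{Id},\Pi_V\}$. If both operators $H_P$ have norm at most $1/32$, stop. If not, apply Lemma \ref{l:cluster}. Let $h'$ be a point nearest to $h$ in a fixed $\delta/(2\sqrt N)$-net of the unit sphere of $P(\sum_{j\in S'}E_{x_j})$. Add $S'$ to $\cB$, and add $4\delta^{-2}(\#S)\,h'\otimes h'$ to $A_0$.
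\end{itemize}
The procedure stops because $\cB$ grows. After a step (B), all $x_i$ with $i\in S$ lie in $\cA$, so the next step adds $S$ to $\cB$. The sets $S$ are therefore disjoint, and $\tr A\le\delta^{-2}(k+4)m\le\omega^{11}p$. Thus $\cA$ increases and never has more than $M_*$ elements. We number its elements in order of appearance, breaking ties by a fixed order on $\XX$.

\begin{lma}\label{l:count}
For each $\cB_0$, at most $C^mM_*^{\#\cB_0}N^{m-\#\cB_0}$ tuples $(x_1,\dots,x_m)$ end with $\cB=\cB_0$.
\end{lma}

\begin{proof}
Record the following data:
\begin{itemize}
\item[(1)] the points $x_i$ with $i\notin\cB_0$;
\item[(2)] for each step (B), in order, which of the two projections is used, the numbers $\#S$ and $\#S'$, the pairs $(j,x_j)_{j\in S'}$, and the position of $h'$ in its net;
\item[(3)] for each index $i$ added in a step (A), the number $r_i\le M_*$ given to $x_i$.
\end{itemize}
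The net can be chosen with at most $(1+4\sqrt N/\delta)^{k\#S'}$ points. So one step in (2) takes at most $CkL\,\#S'\le C\,\#S$ bits, and (2) has at most $C^m$ values. The indices in (3) are those of $\cB_0$ that do not occur in (2). Hence the number of possible records obeys the stated bound.

The record determines the tuple, because it allows us to replay the procedure. Suppose the current $\cB$, $(x_i)_{i\in\cB}$, $A_0$ and numbering are known. The indices $i\notin\cB$ with $x_i\in\cA$ are exactly those $i\notin\cB$ in (3) for which $r_i\le\#\cA$, and then $r_i$ identifies $x_i$. If there are none, the next step, if any, is read from (2).
\end{proof}

\subsubsection{Conclusion}

Let $g_i$ be $E_{x_i}$-measurable with $|g_i|\le1$, and let $\cB$, $I$, $V$ take their final values. We claim that
\begin{equation}\label{e:decor}
\Big|\E\prod_{i=1}^mg_i\Big|\le\prod_{i\in I}\|T_{1/2}g_i\|_2.
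\end{equation}
The restrictions of $\xi$ to $V$ and to the spaces $E_{x_i}$, $i\in I$, are standard Gaussian vectors. Their joint covariance is $\mathrm{Id}+\left(\begin{smallmatrix}0&\Gamma\\\Gamma^*&H\end{smallmatrix}\right)$, where $H=H_{\mathrm{Id}}$ and $\Gamma u=\Pi_V\sum_iu_i$. The stopping rule gives $\|H\|_\op\le1/32$ and $\|\Gamma\|_\op^2\le1/32+\delta^2\le1/16$. So the matrix $\mathrm{Id}+\left(\begin{smallmatrix}0&2\Gamma\\2\Gamma^*&4H\end{smallmatrix}\right)$ lies between $0$ and $2\,\mathrm{Id}$. Let $(\gamma_0,(\gamma_i)_{i\in I})$ be Gaussian with this covariance, and let the $\gamma_i'$ be independent standard vectors. Then $(\gamma_0,(\frac12\gamma_i+\frac{\sqrt3}2\gamma_i')_{i\in I})$ has the original covariance. With $g_0=\prod_{i\in\cB}g_i$, it follows that
$$\E\prod_{i=1}^mg_i=\E\Big[g_0(\gamma_0)\prod_{i\in I}T_{1/2}g_i(\gamma_i)\Big],$$
and (G3) with $\Lambda=2$ proves \eqref{e:decor}.

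Expand $\E(\sum_x\psi_x)^p$ according to the partition of $\{1,\dots,p\}$ into groups of equal points. For a partition with block sizes $p_1,\dots,p_m$, apply \eqref{e:decor} to $g_i=\psi_{x_i}^{p_i}$. An index $i\in I$ contributes at most $1/N$ if $p_i=1$, and at most $\varepsilon$ otherwise. Summing over $\cB_0$ with Lemma \ref{l:count}, the partition contributes at most $C^p\prod_iw_{p_i}$, where $w_1=M_*+1$ and $w_j=M_*+N\varepsilon$ for $j\ge2$. By the exponential formula for set partitions, for $0<z\le1$,
$$\E\Big(\sum_x\psi_x\Big)^p\le\frac{C^pp!}{z^p}\exp\Big(\sum_{j\ge1}\frac{w_jz^j}{j!}\Big)\le\frac{C^pp!}{z^p}\exp\big(4M_*z+N\varepsilon z^2\big).$$
The choice $z=p/(p+M_*+\sqrt{pN\varepsilon})$ finishes the proof.\qed

\subsection{Proof of Proposition \ref{p:stein}}

Take $\eta=N^{-6}$ and $n=\lceil20\log(1/\eta)\rceil\le CL$, and put $\Phi=\sum_x\phi_x$. This is an even function of $\xi$. By Lemma \ref{l:sub}, $\sum_x\Pi_x\le\Lambda I$ with $\Lambda=L^Cr_U$. By the same lemma, the conclusion of Theorem \ref{t:moment} becomes
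\begin{equation}\label{e:ros}
\Big\|\sum_x\psi_x\Big\|_p\le L^C\Big(\sqrt{pN\varepsilon}+\min\{p^3,pr_U\}\Big),\qquad2\le p\le N/2.
\end{equation}
Below, $2\le p\le N/4$.

\medskip\noindent{\it Step 1: replacing $\LL(U)$ by $\Phi$.} We sum \eqref{e:point} over $x$. Its last term has $L^p$ norm at most $Ce^{-N}$, since $\Xi_x$ is subgaussian. By \eqref{e:ros} with $\varepsilon=1/N$, we have $\|\sum_x\beta_x\|_{2p}\le L^C\min\{p^3,pr_U\}$.

We bound $\sum_x\zeta_x$ in two ways. It is at most $(\max_x\zeta_x)\sum_x\beta_x$, and $\P(\max_x\zeta_x>s)\le e^{-s}$, so its $L^p$ norm is at most $L^Cp^4$. Also $\E e^{\zeta_x/2}\le1+\eta$, so by \eqref{e:cdp} its $L^p$ norm is at most $Cp\Lambda$. For $p=2$ we can instead use the triangle inequality, as each term of \eqref{e:point} has norm at most $CLN^{-3}$. Altogether,
\begin{equation}\label{e:approx}
\|\LL(U)-\Phi\|_2\le C/N,\qquad\|\LL(U)-\Phi\|_p\le L^C\min\{p^4,pr_U\}.
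\end{equation}

\medskip\noindent{\it Step 2: smoothing that preserves the low chaoses.} Let $q\ge L$ be an integer and $r_q=1-1/(4q^2)$. For a polynomial $g$ of degree at most $q$, Markov's inequality $\sup_{[0,1]}|g'|\le2q^2\sup_{[0,1]}|g|$ implies $|g(1)|\le2\sup_{[0,r_q]}|g|$. By the Hahn--Banach theorem, there is a signed measure $\mu$ on $[0,r_q]$, of total variation at most $2$, with $\int r^jd\mu=1$ for $0\le j\le q$. Put $\cS=\int T_r\,d\mu(r)$.

The variable $\phi_x-\cS\phi_x$ is $E_x$-measurable, is bounded by $CL$, and has Hermite rank larger than $q$. By Lemma \ref{l:stable}(c), its $L^2$ norm is at most $CLq^{-1/60}$. So \eqref{e:ros} gives
\begin{equation}\label{e:rough}
\|\Phi-\cS\Phi\|_p\le L^C\Big(\sqrt{pNq^{-1/60}}+\min\{p^3,pr_U\}\Big).
\end{equation}
Differentiating the Gaussian kernel of $T_r$ and applying Bessel's inequality to Hermite polynomials gives $|D^jT_r\phi|\le\sqrt{j!}\,(1-r^2)^{-j/2}\sup|\phi|$. Hence
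\begin{equation}\label{e:der}
D^j\cS\phi_x\in E_x^{\otimes j},\qquad|D^j\cS\phi_x|\le CLq^j\qquad(j\le6).
\end{equation}

\medskip\noindent{\it Step 3: derivatives of the smooth part.} Put $\Psi=(\cS\Phi)[\ge6]$, and write $\lesssim$ for inequalities up to a factor $(pq)^C$. Let $\Theta=D^6\Psi=\sum_xD^6\cS\phi_x$. By \eqref{e:der}, Lemma \ref{l:sub}, \eqref{e:schur} and \eqref{e:sum}, we have, pointwise and for $1\le j\le5$,
$$|\Theta|^2\lesssim\sum_{x,y}\|\Pi_x\Pi_y\|_\op^6\lesssim N,\qquad|\Theta|_j^2\lesssim\Big\|\sum_x\Pi_x^{\otimes j}\Big\|_\op\Big\|\sum_x\Pi_x^{\otimes(6-j)}\Big\|_\op\lesssim N^{3/4}.$$
We claim that
\begin{equation}\label{e:hess}
\||D\Psi|\|_{2p}\lesssim N^{1/2},\qquad\big\|\|D^2\Psi\|_\op\big\|_{2p}\lesssim N^{7/16}.
\end{equation}
The derivatives of $\Psi$ of order at most $5$ are centered, so five applications of (G1) give the first bound. Four applications, in the operator norm, reduce the second to the same bound for the symmetric matrix $Z=\Theta[\xi_1,\dots,\xi_4]$, where the $\xi_i$ are independent copies of $\xi$.

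Condition on $\Theta$. By Wick's formula, $\E\tr Z^4$ is a sum of $3^4$ complete contractions of four copies of $\Theta$. In each, no copy is contracted with itself, the first two copies share $j$ indices for some $1\le j\le5$, and so do the last two. Contracting these pairs first bounds the term by $(|\Theta|_j|\Theta|)^2\lesssim N^{7/4}$. Since $\tr Z^4$ is a non-negative polynomial of degree $16$ in the $\xi_i$, hypercontractivity gives \eqref{e:hess}.

\medskip\noindent{\it Step 4: the Stein factor.} Put $F=\LL(U)[4]$ and $Y=F+\Psi$. With $\Psi_1=\widehat\Psi+\Psi/4$, a Stein factor of $Y$ is
$$\tau=\tfrac14|DF|^2+\langle D\Psi,D\widehat\Psi\rangle+\langle DF,D\Psi_1\rangle.$$
The bounds \eqref{e:hess} also hold for $\widehat\Psi$ and $\Psi_1$. The second term has mean $\E\Psi^2$ and derivative $D^2\Psi\,D\widehat\Psi+D^2\widehat\Psi\,D\Psi$. By (G1), its fluctuation in $L^p$ is $\lesssim N^{15/16}$.

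For the third term, let $Z_j=D^{j+1}F\otimes_1D\Psi_1$ for $0\le j\le4$, so that $Z_4=0$. Each $Z_j$ is centered, because $D^{j+1}F$ and $D\Psi_1$ have no chaos in common. Moreover $|DZ_j|\le|Z_{j+1}|+|D^{j+1}F|\,\|D^2\Psi_1\|_\op$, and $\||D^{j+1}F|\|_{2p}\lesssim N^{1/2}$ by \eqref{e:chaos}. Four applications of (G1) give $\|Z_0\|_p\lesssim N^{15/16}$. Together with Lemma \ref{l:four},
$$\|\tau-\E Y^2\|_p\le CpN+(pq)^CN^{23/24}.$$
Choose $q=\lceil N^{c_1}\rceil$ with $c_1$ small, and $p\le N^c$ with $c$ much smaller than $c_1$. This proves the first part of \eqref{e:stein}. The remainder is $Y'=(\LL(U)-\Phi)[\ge6]+(\Phi-\cS\Phi)$. The second part follows from \eqref{e:approx} and \eqref{e:rough}, with hypercontractivity for the chaoses of $\LL(U)-\Phi$ of order below six.

Finally, for even $p$, the identity $\E Y^p=(p-1)\E[\tau Y^{p-2}]$ and H\"older's inequality give $\|Y\|_p^2\le p\|\tau\|_p\le p\,\E Y^2+Cp^2N$. By \eqref{e:chaos} we have $\E Y^2\le CN\log N$ and $\|\LL(U)[2]\|_p\le Cp\sqrt{b_U\log b_U}$. This proves \eqref{e:mom}.\qed

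\subsection{Proofs of Theorem \ref{t:wass} and Corollary \ref{c:cramer}}

Take $U=U_R$, so that $N\asymp R^2$ and $b_U\le CR$. We may assume $p\ge2$. Proposition \ref{p:stein} gives $\|\bL_R-Y\|_p\le CpR^{1-c}$ and $\|Y\|_p\le Cp\sigma_R$. By \eqref{e:var}, the variables $\bL_R/\sigma_R$ and $Y/\|Y\|_2$ then differ by at most $CpR^{-c}$ in $L^p$. By (G4), $W_p(Y/\|Y\|_2,G)\le Cp^{3/2}N/\E Y^2$. This proves \eqref{e:wass}.

For the corollary, take $p=4(x^2+\log\log R)$. By Markov's inequality, there is a coupling in which $\pm\bL_R/\sigma_R$ and $G$ differ by at most $h=Cp^{3/2}/\log R$, outside an event of probability $e^{-p}$. So
$$\P(G>x+h)-e^{-p}\le\P(\pm\bL_R>x\sigma_R)\le\P(G>x-h)+e^{-p}.$$
In the stated range $h\le(1+x)/4$. Hence $e^{-p}\le C\,\P(G>x+h)/\log^4R$, and $|\log\P(G>x\pm h)-\log\P(G>x)|\le C(1+x)h$.\qed

\section{Proofs connected to applications}

\subsection{Proof of Theorem \ref{t:fclt}}

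The paths of $X_R$ are continuous. Indeed, if a horizontal line carried positive nodal length, $f$ would vanish on it by analyticity. Then $(f,\partial_1f)$ would vanish at a point of the vertical axis, which has probability zero by Bulinskaya's lemma. The same holds for vertical lines. In view of result (b) of the Introduction, only tightness remains.

Let $s\ne t$ be points of the grid $R^{-1}\mathbb Z^2\cap[0,2]^2$, on which $X_R$ is defined by the same formula. The increment $X_R(s)-X_R(t)$ involves two rectangles, each with sides at most $2R$ and $R|s-t|$. Since $R|s-t|\ge1$, we can apply \eqref{e:mom} to them with $N,b_U\le CR^2|s-t|$. This gives
$$\E|X_R(s)-X_R(t)|^6\le C|s-t|^3.$$
The bilinear interpolation $X_R^\circ$ of the grid values satisfies the same bound for all $s,t$, so it is tight by Kolmogorov's criterion. If $t$ lies in a grid square with lower corner $t^-$ and upper corner $t^+$, the monotonicity of $\LL$ gives
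$$X_R(t^-)-\frac C{\sqrt{\log R}}\le X_R(t)\le X_R(t^+)+\frac C{\sqrt{\log R}}.$$
By the tightness of $X_R^\circ$, it follows that $\sup|X_R-X_R^\circ|\to0$ in probability.\qed

\subsection{Proof of Theorem \ref{t:lil}}

By \eqref{e:var}, we must show that $\limsup\pm\bL_R/(\sigma_R\sqrt{2\log\log R})=1$.

\medskip\noindent{\it Upper bound.} Fix $0<\epsilon<1$ and let $R_j=(1+\epsilon)^j$. By Corollary \ref{c:cramer} and the Borel--Cantelli lemma, eventually $|\bL_{R_j}|\le(1+\epsilon)\sigma_{R_j}\sqrt{2\log j}$.

To control the oscillation between $R=R_j$ and $R_{j+1}$, subdivide this interval dyadically until the mesh lies in $[1,2)$, and take $p=2\log j\ge4$. An increment at level $i$ is $\bL(U)$ for an admissible $U$, with $b_U\le CR$ and $N\asymp\epsilon2^{-i}R^2\ge R$. By \eqref{e:mom}, for large $j$ the largest of the $2^i$ increments at level $i$ has $L^p$ norm at most
$$C2^{i/4}\big(\sqrt{p\epsilon2^{-i}}\,\sigma_R+p\sqrt{R\log R}\big).$$
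We sum over $i$, noting that $2^i\le R$. Between points of the finest subdivision, monotonicity costs only $O(R)$. So $\sup_{R_j\le r\le R_{j+1}}|\bL_r-\bL_{R_j}|$ has $L^p$ norm at most $C\sqrt{p\epsilon}\,\sigma_R$. It exceeds $e$ times this bound with probability at most $j^{-2}$. We apply the Borel--Cantelli lemma and let $\epsilon\to0$.

\medskip\noindent{\it Lower bound.} As in \cite{APP}, we use the scales $R_j=\exp(j^{1+\alpha})$, with $\alpha>0$, and a vector of growing dimension. For $m<j\le2m$, let $Y_j=I_4(a_j)$ be $\LL(R_jK)[4]$ divided by its standard deviation, which is asymptotic to $\sigma_{R_j}$ by \eqref{e:chaos}. A Stein matrix is $\tau_{ij}=\frac14\langle DY_i,DY_j\rangle$.

For $r=1,2,3$ we have $|a_i\otimes_ra_j|^2\le|a_i\otimes_{4-r}a_i|\,|a_j\otimes_{4-r}a_j|$. By Lemma \ref{l:four}, the standard deviation of $\tau_{ij}$ is therefore at most $Cm^{-1-\alpha}$. For $i<j$, \eqref{e:cov} gives $|\E\tau_{ij}|\le C(R_i/R_j)\log R_j=O(m^{1+\alpha}e^{-m^\alpha})$. By (G4), the vector $(Y_j)$ is within $O(m^{-\alpha})$ of a standard Gaussian vector in $W_1$. By \eqref{e:chaos}, $\sum_j\|\bL_{R_j}/\sigma_{R_j}-Y_j\|_2^2=O(m^{-\alpha})$.

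Since the maximum is a $1$-Lipschitz function, for every $\epsilon>0$,
$$\P\Big(\max_{m<j\le2m}\pm\bL_{R_j}/\sigma_{R_j}\ge(1-\epsilon)\sqrt{2\log m}\Big)\longrightarrow1.$$
These events thus occur for infinitely many $m$, almost surely. As $\log\log R_j\sim(1+\alpha)\log m$, it remains to let $\alpha,\epsilon\to0$.\qed

\subsection{Proofs of Theorem \ref{t:tail} and Corollary \ref{c:mdp}}

Throughout, $U=U_R$, $N\asymp R^2$ and $r_U\le CR$.

\medskip\noindent{\it Proof of {\rm(i)}.} Apply Markov's inequality to \eqref{e:mom}, with $p$ a small multiple of $\mathcal I_R(t)$. If this $p$ is less than $2$, the bound is trivial after decreasing $c$.

\medskip\noindent{\it Proof of {\rm(ii)}.} It suffices to show that $\|\bL_R\|_p\le L^CpR$ for $2\le p\le R$. Use Steps 1 and 2 of the proof of Proposition \ref{p:stein} with $q=L$. By \eqref{e:approx} and \eqref{e:rough}, only $\cS\Phi-\E\Phi$ remains to be bounded. The operator $\cS$ multiplies the $j$th chaos by at most $2r_q^j$ in modulus, so $\E|D\cS\Phi|^2\le Cq^2\operatorname{Var}\Phi\le L^CR^2$. By \eqref{e:der}, $\|D^2\cS\Phi\|_\op\le CLq^2\Lambda\le L^CR$, and this bounds the Lipschitz constant of $|D\cS\Phi|$. Two applications of (G1) conclude.

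\medskip\noindent{\it Proof of {\rm(iii)}.} Fix a small $\eta$ independent of $R$, and let $n=\lceil20\log(1/\eta)\rceil$. By \eqref{e:cdp} with $\Lambda=Cn^5R$, Chernoff's bound for independent variables holds for $E_x$-measurable summands, with its exponent divided by $\Lambda$. So each of $\sum\phi_x$, $\sum\beta_x$ and $\sum\zeta_x$ is within $\eta N$ of its mean, outside an event of probability $Ce^{-c_\eta R}$.

The seminorm $(\sum_x\Xi_x^2)^{1/2}$ has mean at most $C\sqrt N$. Its value at $h\in\HH$ is at most $C\sum_{m\ge1}m2^{-m}(\sum_x|\Pi_x^mh|^2)^{1/2}\le C\sqrt R\,|h|$. Here we used Lemma \ref{l:sub}, and the trivial bound $|\Pi_x^mh|\le|h|$ for $m>\ell^{1/3}$ on the sphere. By Gaussian concentration, $\sum_x\Xi_x^2\le CN$ outside an event of probability $e^{-cR}$.

The last term in \eqref{e:point} is at most $n\eta\Xi_x^2$. Hence $|\LL(U)-\sum\phi_x|\le Cn\eta N$, both in mean and outside the two exceptional events. On their complement $|\bL_R|\le Cn\eta N$, which is less than $\epsilon R^2$ for small $\eta$.

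\medskip\noindent{\it Proof of {\rm(iv)}.} For $t\le c\log R$ we use Corollary \ref{c:cramer}. By monotonicity it remains to treat $\log R\le t\le cR$. We make the field slightly anisotropic.

Let $\mathsf v$ be the vector field $\partial_1$ in the plane, and $R^{-1}\partial_\varphi$ on the sphere, where $\varphi$ is the longitude. It acts on $\HH$ with norm at most $1$. Let $\Pi$ be the identity on the sphere, and $\Pi_0^{\lceil C_0R\rceil}$ in the plane, with $C_0$ large. For an independent copy $f'$ and $0<\kappa\le1/2$, put
$$\tilde f=f+\sqrt\kappa\,\Pi\mathsf vf'.$$
Its covariance operator is the identity plus an operator of rank at most $CR$, with eigenvalues $\kappa_i\in[0,\kappa]$. So its law has a density with respect to that of $f$, whose second moment is $\prod_i(1-\kappa_i^2)^{-1/2}\le e^{C\kappa^2R}$.

Let $a(x)$ be the variance of $\tilde f(x)$ and $\Sigma(x)$ the covariance of its gradient, with eigenvalues $\frac12(1\pm e(x))\tr\Sigma(x)$. Conditioning on $\tilde f(x)=0$ leaves the gradient centered and can only decrease its covariance. So the Kac--Rice density of the nodal length is at most
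$$\frac{\E|\nabla\tilde f|}{\sqrt{2\pi a}}=\frac1{2\sqrt2}\sqrt{\frac{\tr\Sigma}a}\int_0^{2\pi}\sqrt{1+e(x)\cos\vartheta}\,\frac{d\vartheta}{2\pi}\le\frac1{2\sqrt2}\sqrt{\frac{\tr\Sigma}a}\Big(1-\frac{e(x)^2}{16}\Big).$$
In the plane, omitting $\Pi$ changes $a$ and $\Sigma$ by $O(e^{-R})$ on $U_R$, because $|J_m(s)|\le(s/2)^m/m!$. We may therefore omit it when estimating this density.

Then $a=1+\kappa|\mathsf v|^2/2$, and the Helmholtz equation gives $\tr\Sigma=a+\frac12\Delta a=a+O(R^{-2})$. In an orthonormal frame, the variances of $\nabla_{11}f$ and $\nabla_{12}f$ are $3/8$ and $1/8$ in the plane. They tend to these values on the sphere, where also $|\nabla\mathsf v|\le C/R$. Taking the first axis along $\mathsf v$, we get $\Sigma_{11}-\Sigma_{22}=\kappa(|\mathsf v|^2/4+o(1))$. So $e(x)\ge c\kappa$ on a fixed fraction of $U_R$.

Let $Z$ be $\E\LL(U_R)$ minus the nodal length of $\tilde f$ in $U_R$. We have shown that $\E Z\ge c\kappa^2R^2-C$. This is at least $2tR$ if $\kappa^2=C_1t/R$ with $C_1$ large. Since $Z\le CR^2$, it follows that $\P(Z\ge tR)\ge c/R$. By the Cauchy--Schwarz inequality,
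$$\P(\bL_R\le-tR)\ge cR^{-2}e^{-C\kappa^2R}\ge e^{-C't}.$$

\medskip\noindent{\it Proof of Corollary \ref{c:mdp}.} If $a_R=o(\sqrt{\log R})$, Corollary \ref{c:cramer} gives $a_R^{-2}\log\P(\pm\bL_R>ya_R\sigma_R)\to-y^2/2$ for every $y>0$. This is the MDP.

Suppose instead that $a_R\ge\epsilon\sqrt{\log R}$ along a sequence. Fix a large $y$ and put $t=ya_R\sigma_R/R\le Cya_R^2/\epsilon$. If $t\le cR$ infinitely often, (iv) gives $\P(\bL_R\le-ya_R\sigma_R)\ge c\exp(-Cya_R^2/\epsilon)$ along a subsequence. For large $y$ this contradicts the rate $y^2/2$. Otherwise $a_R\sigma_R/R^2$ stays bounded below. Since $\bL_R\ge-CR^2$, we then have $\P(\bL_R<-y'a_R\sigma_R)=0$ for some $y'$, which again contradicts the MDP.\qed

\end{document}
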